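\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kk}{\kappa}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A logarithmic criterion for cyclic extensions]{A logarithmic criterion for Eisenstein
polynomials generating cyclic extensions over an unramified $\kp$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $K$ a finite unramified extension of $\Q_p$. We give a short proof of
Monge's characterization of the Eisenstein polynomials of degree $p^2$ that generate a cyclic
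extension of $K$. All the conditions, including those on the valuations of the coefficients, are
read off from the logarithm of the reversed polynomial, through a linear criterion valid in every
degree $p^m$.

The same criterion then gives the characterization in degree $p^3$, where we correct some of the
original formulas.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing, from the coefficients of an Eisenstein polynomial, whether a root
generates a cyclic extension.

For degree $p^2$ over $\Q_p$ the question was answered by Lbekkouri \cite{Lbekkouri}. Monge
\cite[Theorem 1]{Monge} answered it over every finite unramified extension of $\Q_p$, with $p$ odd,
and went on to degree $p^3$ \cite[Theorem 5]{Monge}. In higher degree he gave an algorithm for the
inverse problem of constructing a polynomial from a norm group \cite{Monge2}.

The proof in \cite{Monge} first finds the valuations of the coefficients from the ramification
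breaks, the different and the ramification polygon, and truncates the polynomial by Krasner's
lemma. The norms of the units $1-\theta\pi^\ell$ are then expanded as resultants, which requires
evaluating certain sums of roots of unity. The terms are separated by M\"obius inversion, and the
images of the resulting additive polynomials are compared by means of their factorization theory.

We take logarithms at the start, and look for a character of order $p^m$ that is trivial on the
norms. Such a character is given by one unit $c$ of the base field, and it kills the norms exactly
when $c$ satisfies an explicit system of linear congruences (Proposition~\ref{crit}). This replaces
all the steps just listed. Three terms of the series $\log(1+x)$ suffice to write the system down in
degrees $p^2$ and $p^3$, and eliminating $c$ gives the conditions on the coefficients. The only
substantial result we quote is the description of norm groups in local class field theory, which is
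also the starting point of \cite{Monge}.

Section 2 contains the criterion and the elimination of $c$. Section 3 recovers
\cite[Theorem 1]{Monge}. Section 4, which is not needed for that result, proves
\cite[Theorem 5]{Monge} in corrected form. We do not treat the normal closures of non-Galois
extensions, which are also studied there.

\subsection{Acknowledgements}
Testing norms on the units $1-\theta\pi^\ell$, the use of the reversed polynomial and of the
additive polynomial $A$, and the auxiliary elements $\rho,\tau,\xi$ of Section 4 are all taken from
\cite{Monge}. Up to a factor $-\ell$, our $\Lambda_\ell(\theta)$ is the logarithm of the norm of the
Artin--Hasse exponential of $\theta\pi^\ell$; Monge computes these norms modulo $p^3$ and $p^4$.
Characters of the form $\Tr(c\log x)$ are familiar from explicit reciprocity laws, and the operator
$B^*$ below is the analogue of Ore's adjoint of an additive polynomial \cite{Ore}. The argument on
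generators of the principal units is classical, see \cite[Chap.~I, \S\S5--6]{FV}.

\section{Preliminaries}

Throughout, $p$ is odd and $K/\Q_p$ is finite and unramified, with ring of integers $\cO$, residue
field $\kk$, reduction map $x\mapsto\bar x$ and Frobenius automorphism $\sigma$. The set $\cT$ of
Teichm\"uller representatives, including $0$, spans $\cO$ over $\Z_p$, and $\sigma\theta=\theta^p$
for $\theta\in\cT$. We write $\Tr=\Tr_{K/\Q_p}$; the pairing $\Tr(xy)$ on $\cO$ is perfect. As in
\cite{Monge}, $\I{a,b}$ is the set of integers in $[a,b]$ not divisible by $p$. The letter $\ell$
always stands for a positive integer prime to $p$.

Let $f(X)=X^n+f_1X^{n-1}+\dots+f_n$ be an Eisenstein polynomial over $K$ of degree $n=p^m$. Let
$\pi$ be a root, $L=K(\pi)$ and $N=N_{L/K}$, and let $U_{i,K}$, $U_{i,L}$ be the higher unit groups.
We set $f_i=0$ for $i>n$. The residues of $f_i/p$, $f_i/p^2$ and $f_i/p^3$, when these are integral,
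are called $F_i$, $G_i$ and $H_i$.

The reciprocity law and the norm limitation theorem \cite[Chap.~XI, \S4 and Chap.~XIII, \S4]{Serre}
say that $K^\times/NL^\times\cong\Gal(L_0/K)$, where $L_0/K$ is the largest abelian subextension of
$L/K$. Here $N\pi$ is a uniformizer of $K$ and $N$ permutes $\cT$, so
\begin{equation}\label{cft}
  U_{1,K}/NU_{1,L}\cong\Gal(L_0/K).
\end{equation}

\subsection{The logarithm of an Eisenstein polynomial}
Put $\tilde f(T)=1+f_1T+\dots+f_nT^n$. This is the product of the $1-\pi'T$ over the roots $\pi'$ of
$f$, so
\[
  \log\tilde f(T)=\sum_{k\geq1}a_kT^k,\qquad a_k=-\frac1k\Tr_{L/K}(\pi^k).
\]
Since $\tilde f-1\in p\cO[T]$, the logarithmic series shows that $a_k\equiv f_k\pmod{p^2}$ and that
$a_k\to0$. We group the $a_k$ according to the prime-to-$p$ part of $k$, and form the $\Z_p$-linear
operators
\[
  \Lambda_\ell=\sum_{j\geq0}a_{\ell p^j}\,\sigma^j\colon\ \cO\longrightarrow p\cO .
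\]
Say that $c\in\cO$ \emph{annihilates} an operator $B=\sum_jb_j\sigma^j$ if
$\Tr(cB(x))\equiv0\pmod{p^{m+1}}$ for all $x\in\cO$. As $\Tr$ is invariant under $\sigma$, the
transpose of $B$ for the trace pairing is
\[
  B^*(c)=\sum_j\sigma^{-j}(b_jc).
\]
Hence $c$ annihilates $B$ if and only if $B^*(c)\equiv0\pmod{p^{m+1}}$.

\begin{prop}\label{crit}
The extension $L/K$ is cyclic if and only if some unit $c\in\cO^\times$ annihilates every
$\Lambda_\ell$, that is,
\[
  \sum_{j\geq0}\sigma^{-j}(a_{\ell p^j}\,c)\equiv0\pmod{p^{m+1}}
  \qquad\text{for all $\ell$ prime to $p$.}
\]
\end{prop}

\begin{proof}
By \eqref{cft}, $L/K$ is cyclic if and only if some homomorphism of $U_{1,K}$ onto
$p\Z_p/p^{m+1}\Z_p$ kills the norms. The logarithm identifies $U_{1,K}$ with $p\cO$, so the
surjective homomorphisms are the maps $x\mapsto\Tr(c\log x)$ with $c\in\cO^\times$. We must therefore
show that
\[
  \chi(z)=\Tr(c\log Nz)\bmod p^{m+1}
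\]
vanishes on $U_{1,L}$ exactly when $c$ annihilates every $\Lambda_\ell$. For $\theta\in\cT$ we have
\begin{equation}\label{lognorm}
  \log N(1-\theta\pi^\ell)=-\sum_{k\geq1}\frac{\theta^k}{k}\Tr_{L/K}(\pi^{k\ell})
  =\ell\sum_{k\geq1}a_{k\ell}\theta^k=\ell\sum_{p\nmid k}\Lambda_{k\ell}(\theta^k).
\end{equation}
As $a_k\to0$, $c$ annihilates all but finitely many $\Lambda_\ell$. If there are exceptions and
$\ell$ is the largest, then $\chi(1-\theta\pi^\ell)=\ell\Tr(c\Lambda_\ell(\theta))\bmod p^{m+1}$,
which is nonzero for some $\theta\in\cT$.

If there is no exception, $\chi$ kills the group $H$ generated by all the $1-\theta\pi^\ell$. We
claim that $U_{i,L}\subseteq H\,U_{1,L}^p\,U_{i+1,L}$ for every $i\geq1$. For $p\nmid i$ this is
clear. For $p\mid i$ it follows from the congruences modulo $\pi^{i+1}$
\begin{align*}
  (1+\theta\pi^{i/p})^p&\equiv1+\theta^p\pi^i&&\text{if } i<pn/(p-1),\\
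  (1+\theta\pi^i/p)^p&\equiv1+\theta\pi^i&&\text{if } i>pn/(p-1),
\end{align*}
because $pn/(p-1)$ is not an integer. Since $\chi$ also kills $U_{i,L}$ for large $i$, its image $I$
satisfies $I=pI$, and so $I=0$.
\end{proof}

\subsection{Valuations of the coefficients}
From now on $m\geq2$.

\begin{prop}\label{val}
If $L/K$ is cyclic, then $p^m\mid if_i$ for all $i$, and
\begin{equation}\label{shape}
  v_p(f_{n/p})=1,\qquad v_p(f_i)\geq2\quad\text{for } i\neq n/p,\ n.
\end{equation}
\end{prop}

\begin{proof}
Let $\Tr_{L/K}(\cO_L)=p^s\cO$. Since $N\exp(pz)=\exp(p\Tr_{L/K}z)$ for $z\in\cO_L$, the group
$NU_{1,L}$ contains $U_{s+1,K}=U_{1,K}^{p^s}$, and \eqref{cft} gives $s\geq m$. Hence $p^m$ divides
\[
  \sum_iif_iT^i=T\tilde f'(T)=-\tilde f(T)\sum_{k\geq1}\Tr_{L/K}(\pi^k)T^k.
\]
In particular $p^2\mid f_i$ unless $i$ is a multiple of $n/p$. Now read the congruences of
Proposition~\ref{crit} modulo $p^2$. For $2\leq\ell\leq p-1$ they say that $p^2\mid f_{\ell n/p}$.
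For $\ell=1$ we get
\begin{equation}\label{first}
  \sigma(cf_{n/p})+cf_n\equiv0\pmod{p^2},
\end{equation}
so $v_p(f_{n/p})=1$.
\end{proof}

Assume \eqref{shape} for the rest of the section, and write
\[
  \alpha=f_{n/p},\qquad\beta=f_n,\qquad u(T)=\alpha T^{n/p}+\beta T^n,\qquad\tilde f=1+u+w.
\]
Then $w\in p^2\cO[T]$. As $k-v_p(k)\geq4$ for all $k\geq4$, we have
\begin{equation}\label{expansion}
  \log\tilde f\equiv u+w-\tfrac12u^2+\tfrac13u^3-uw\pmod{p^4}.
\end{equation}
The terms $u^2/2$ and $u^3/3$ contribute nothing to $\Lambda_1$, except that for $p=3$ the second
contributes $\frac13(\alpha^3\sigma^m+\beta^3\sigma^{m+1})$. This contribution can be ignored at any
$\theta\in\cT$ with $p^2\mid u(\theta)$, since its value there is
\begin{equation}\label{three}
  \tfrac13u(\theta)^3-\alpha\beta\,\theta^{n+n/p}\,u(\theta)\equiv0\pmod{p^4}.
\end{equation}

\subsection{Elimination of the unit $c$}
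Put
\[
  A(Y)=F_nY^p+F_{n/p}Y,\qquad\phi(y)=F_n\,(y/F_{n/p})^p.
\]
The residue of $\Lambda_1(x)/p$ is $A(\bar x^{n/p})$. The map $\phi$ is an additive bijection of
$\kk$, with inverse $\phi^{-1}(y)=F_{n/p}(y/F_n)^{1/p}$; its powers denote iterates.

\begin{prop}\label{elim}
Assume \eqref{shape}.
\begin{enumerate}
\item[(a)] Suppose that a unit $c$ annihilates $\Lambda_1$. Then $-F_{n/p}/F_n$ is a $(p-1)$-th power
in $\kk$. Moreover, for $y_0,\dots,y_3\in\cO$, the unit $c$ annihilates
$p^m(y_0+y_1\sigma+y_2\sigma^2+y_3\sigma^3)$ if and only if
\[
  \bar y_1=\phi(\bar y_0)+\phi^{-1}(\bar y_2)-\phi^{-2}(\bar y_3).
\]
\item[(b)] Let $x$ be any unit with $p^m\mid\Lambda_1(x)$. Then some unit annihilates $\Lambda_1$ if
and only if the residue of $\Lambda_1(x)/p^m$ lies in $A(\kk)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The unit $c$ satisfies \eqref{first}, so $(\bar cF_{n/p})^p=-\bar cF_n$. This gives
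$-F_{n/p}/F_n=(\bar cF_{n/p})^{1-p}$, and also $(\bar cy)^p=-\bar c\,\phi(y)$ for all $y\in\kk$. Now
$c$ annihilates the given operator if and only if $\sum_j(\bar c\bar y_j)^{1/p^j}=0$, and the $p$-th
power of this sum is
\[
  \bar c\,\bigl(-\phi(\bar y_0)+\bar y_1-\phi^{-1}(\bar y_2)+\phi^{-2}(\bar y_3)\bigr).
\]

(b) The kernel of $A$ on $\kk$ has at most $p$ elements. So in suitable $\Z_p$-bases of the source
and the target, $\Lambda_1/p\colon\cO\to\cO$ has matrix $\mathrm{diag}(1,\dots,1,d)$. Its transpose
has the same matrix in the dual bases, hence some unit annihilates $\Lambda_1$ if and only if
$p^m\mid d$.

Let $x_1,\dots,x_r$ be the coordinates of $x$. By hypothesis $p^{m-1}$ divides $x_1,\dots,x_{r-1}$
and $dx_r$. Thus $x_r$ is a unit, $p\mid d$, and $A(\kk)$ is the hyperplane where the last coordinate
vanishes. The last coordinate of $\Lambda_1(x)/p^m$ is $dx_r/p^{m-1}$, and its residue is zero if and
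only if $p^m\mid d$.
\end{proof}

\section{Cyclic extensions of degree $p^2$}

Let $m=2$. By Propositions \ref{crit}, \ref{val} and \ref{elim}(a), the following is necessary for
$L/K$ to be cyclic, and we assume it.

\begin{condition}\label{c1}
We have $v_p(f_p)=1$, $v_p(f_i)\geq2$ for $i\neq p,p^2$, and $-F_p/F_{p^2}$ is a $(p-1)$-th power in
$\kk$.
\end{condition}

Modulo $p^3$, formula \eqref{expansion} reads
\begin{equation}\label{exp2}
\begin{split}
  \log\tilde f\equiv\sum_if_iT^i&-\tfrac12f_p^2T^{2p}-f_pf_{p^2}T^{(p+1)p}-\tfrac12f_{p^2}^2T^{2p^2}\\
  &+\tfrac13\bigl(f_p^3T^{3p}+f_{p^2}^3T^{3p^2}\bigr).
\end{split}
\end{equation}
The second line is zero modulo $p^3$ for $p>3$, and for $p=3$ it affects only $\Lambda_1$.

Take any $\theta\in\cT$ with $\bar\theta^{p(p-1)}=-F_p/F_{p^2}$. Then $p^2\mid u(\theta)$, and by
\eqref{three} and \eqref{exp2} we have $\Lambda_1(\theta)\equiv u(\theta)+f_1\theta\pmod{p^3}$.
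Proposition~\ref{elim}(b) with $x=\theta$ shows that some unit annihilates $\Lambda_1$ if and only if
the next condition holds.

\begin{condition}\label{c2}
The residue of $(f_{p^2}\theta^{p^2}+f_p\theta^p+f_1\theta)/p^2$ lies in $A(\kk)$.
\end{condition}

In particular the choice of $\theta$ does not matter. Any other lift of $\bar\theta$ may be used as
well, because $\theta^p\bmod p^2$ depends only on $\bar\theta$.

Let $c$ be a unit annihilating $\Lambda_1$. For $\ell\geq2$ we read from \eqref{exp2} that
$\Lambda_\ell\equiv p^2(y_0+y_1\sigma+y_2\sigma^2)\pmod{p^3}$, with the following residues.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
  \ell&\bar y_0&\bar y_1&\bar y_2\\\hline
  2&G_2&G_{2p}-\frac12F_p^2&-\frac12F_{p^2}^2\\
  \I{3,p-1}&G_\ell&G_{p\ell}&0\\
  p+1&G_{p+1}&-F_pF_{p^2}&0\\
  \geq p+2&G_\ell&0&0
\end{array}
\]
By Proposition~\ref{elim}(a), $c$ annihilates all these operators if and only if we have

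\begin{condition}\label{c3}
In each row of the table, $\bar y_1=F_{p^2}(\bar y_0/F_p)^p+F_p(\bar y_2/F_{p^2})^{1/p}$.
\end{condition}

By Proposition~\ref{crit}, $L/K$ is thus cyclic if and only if Conditions \ref{c1}, \ref{c2} and
\ref{c3} hold. The first three rows of the table are items (6), (5) and (4) below. The last row says
that $v_p(f_\ell)\geq3$ for $\ell\geq p+2$, and (4) forces $v_p(f_{p+1})=2$. Together with
Condition~\ref{c1} these are items (1)--(3), and Condition~\ref{c2} is item (7). This completes the
proof of

\begin{theo}[{\cite[Theorem 1]{Monge}}]\label{main}
An Eisenstein polynomial $X^{p^2}+f_1X^{p^2-1}+\dots+f_{p^2}$ generates a cyclic extension of $K$ if
and only if
\begin{enumerate}
\item $v_p(f_p)=1$, and $v_p(f_{pi})\geq2$ for $i\in\I{2,p-1}$;
\item $v_p(f_i)\geq2$ for $i\in\I{1,p-1}$, $v_p(f_{p+1})=2$, and $v_p(f_i)\geq3$ for
$i\in\I{p+2,p^2-1}$;
\item $-F_p/F_{p^2}$ is a $(p-1)$-th power in $\kk$;
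\item $G_{p+1}^p=-F_p^{p+1}$;
\item $G_{p\ell}=F_{p^2}(G_\ell/F_p)^p$ for $\ell\in\I{3,p-1}$;
\item $G_{2p}=F_{p^2}(G_2/F_p)^p+\frac12F_p\bigl(F_p-F_{p^2}^{1/p}\bigr)$;
\item for one, or equivalently every, $\theta\in\cO$ with $\bar\theta^{p(p-1)}=-F_p/F_{p^2}$, the
polynomial
\[
  F_{p^2}X^p+F_pX-\overline{(f_{p^2}\theta^{p^2}+f_p\theta^p)/p^2}-G_1\bar\theta
\]
has a root in $\kk$.
\end{enumerate}
\end{theo}

The statements in \cite{Monge} have the word ``Galois'' where we write ``cyclic''. The title,
introduction and proofs of that paper make clear that cyclic is meant, and for $K=\Q_p$ the two are
equivalent by \eqref{cft}.

\section{Cyclic extensions of degree $p^3$}

Let $m=3$, so that $\alpha=f_{p^2}$ and $\beta=f_{p^3}$, and consider the Eisenstein polynomial
\[
  g(X)=X^{p^2}+f_pX^{p^2-1}+f_{2p}X^{p^2-2}+\dots+f_{p^3}.
\]
If $L/K$ is cyclic, then $\tilde f(T)\equiv\tilde g(T^p)\pmod{p^3}$ by Proposition~\ref{val}, and the
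same congruence holds for the logarithms. The congruences of Proposition~\ref{crit} for $f$, taken
modulo $p^3$, then become those for $g$ on applying $\sigma$. So the following is necessary, and we
assume it.

\begin{condition}\label{c4}
We have $v_p(f_i)\geq3$ for $p\nmid i$, and $g$ satisfies (1)--(7) of Theorem~\ref{main}.
\end{condition}

In particular \eqref{shape} holds, and
\[
  w\equiv\sum_{k\in\I{1,p+1}}f_{pk}T^{pk}+\sum_{j=2}^{p-1}f_{p^2j}T^{p^2j}\pmod{p^3},
\]
which determines $uw$ modulo $p^4$. Collecting terms in \eqref{expansion} we find, modulo $p^4$,
\begin{align*}
  \Lambda_1&\equiv f_1+f_p\sigma+\alpha\sigma^2+(\beta-\alpha f_{p^3-p^2})\sigma^3
   \quad\bigl[{}+\tfrac13(\alpha^3\sigma^3+\beta^3\sigma^4)\text{ if }p=3\bigr],\\
  \Lambda_\ell&\equiv f_\ell+q_\ell\sigma+r_\ell\sigma^2+s_\ell\sigma^3\qquad(\ell\geq2),
\end{align*}
with the coefficients below. The row $\ell=3$ is absent when $p=3$.
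\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
  \ell&q_\ell&r_\ell&s_\ell\\\hline
  2&f_{2p}&f_{2p^2}-\frac12\alpha^2&-\frac12\beta^2\\
  3&f_{3p}&f_{3p^2}-\alpha f_{2p^2}+\frac13\alpha^3&\frac13\beta^3\\
  \I{4,p-1}&f_{p\ell}&f_{p^2\ell}-\alpha f_{p^2(\ell-1)}&0\\
  p+1&f_{p\ell}-\alpha f_p&-\alpha\beta&0\\
  p+2&f_{p\ell}-\alpha f_{2p}&\alpha^2\beta-\beta f_{2p^2}&0\\
  \I{p+3,2p-1}&f_{p\ell}-\alpha f_{p(\ell-p)}&-\beta f_{p^2(\ell-p)}&0\\
  2p+1&f_{p\ell}-\alpha f_{p(p+1)}&\alpha\beta^2&0\\
  \I{2p+2,p^2-1}&f_{p\ell}&0&0\\
  \I{p^2+1,p^2+p+1}&-\beta f_{p(\ell-p^2)}&0&0\\
  \geq p^2+p+2&0&0&0
\end{array}
\]

To apply Proposition~\ref{elim} we have to remove the terms of valuation $2$. For this we use the
operator
\[
  M=p^3\gamma+p\alpha\sigma+p\beta\sigma^2,\qquad
  \bar\gamma=\begin{cases}
    G_p&\text{if }p>3,\\
    G_3+\phi^{-2}(F_9^3)-\phi^{-3}(F_{27}^3)&\text{if }p=3,
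  \end{cases}
\]
where $\gamma\in\cO$ is any lift of $\bar\gamma$. Let
$W=p^2\Lambda_1(\cO)+p^4\cO=\{p^3z:z\in\cO,\ \bar z\in A(\kk)\}$. Then
\begin{equation}\label{M}
  M(x)\equiv\Lambda_1(p\,\sigma^{-1}x)\pmod W\qquad\text{for all }x\in\cO.
\end{equation}
For $p>3$ this holds even modulo $p^4$. For $p=3$ the right side has the extra terms
$\alpha^3\sigma^2x+\beta^3\sigma^3x$. These match the extra terms of $\gamma$: indeed
$y+\phi(y)=A(y/F_{p^2})$, so $y\bar x^{p^j}\equiv(-1)^j\phi^{-j}(y)\,\bar x$ modulo $A(\kk)$ for all
$y\in\kk$.

We begin with $\Lambda_1$. By items (3) and (7) for $g$ there are $\theta,\xi\in\cT$ with
\begin{equation}\label{thetaxi}
  \bar\theta^{p^2(p-1)}=-F_{p^2}/F_{p^3},\qquad
  A(\bar\xi^p)=\overline{(\beta\theta^{p^3}+\alpha\theta^{p^2}+f_p\theta^p)/p^2}.
\end{equation}
For any such pair put $x=\theta-p\,\sigma^{-1}\xi$. By \eqref{three} and \eqref{M}, $\Lambda_1(x)$ is
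congruent modulo $W$ to
\[
  \Delta=f_1\theta+f_p\theta^p+\alpha(\theta^{p^2}-p\xi^p)+\beta(\theta^{p^3}-p\xi^{p^2})
  -\alpha f_{p^3-p^2}\theta^{p^3}-p^3\gamma\xi,
\]
and $p^3\mid\Delta$ by \eqref{thetaxi}. By Proposition~\ref{elim}(b), some unit annihilates
$\Lambda_1$ if and only if we have

\begin{condition}\label{c5}
The residue of $\Delta/p^3$ lies in $A(\kk)$.
\end{condition}

Let $c$ be such a unit, and let $\ell\geq2$. By \eqref{M}, $c$ annihilates $M$. It therefore
annihilates $\Lambda_\ell$ if and only if it annihilates
$\Lambda_\ell-M\circ(\rho_\ell+\tau_\ell\sigma)$, where we are free to choose
$\rho_\ell,\tau_\ell\in\cT$. We take
\[
  \bar\rho_\ell^{\,p}=G_{p\ell}/F_{p^2}\quad\text{for }\ell\leq p+1,\qquad
  \bar\tau_2^{\,p^2}=-\tfrac12F_{p^3},
\]
and let all other $\rho_\ell$ and $\tau_\ell$ be zero. Modulo $p^4$ the new operator is
$p^3(P_\ell+Q_\ell\sigma+R_\ell\sigma^2+S_\ell\sigma^3)$, where
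\begin{align*}
  P_\ell&=f_\ell/p^3-\gamma\rho_\ell,&
  Q_\ell&=(q_\ell-p\alpha\rho_\ell^p)/p^3-\gamma\tau_\ell,\\
  R_\ell&=(r_\ell-p\beta\rho_\ell^{p^2}-p\alpha\tau_\ell^p)/p^3,&
  S_\ell&=(s_\ell-p\beta\tau_\ell^{p^2})/p^3.
\end{align*}
These four elements are integral. For $R_\ell$ with $\ell\leq p+1$ this is the content of items
(4)--(6) for $g$. In every other case it follows from the valuations of the $f_i$ and the choice of
$\rho_\ell$ and $\tau_\ell$. By Proposition~\ref{elim}(a), $c$ annihilates all the $\Lambda_\ell$ if
and only if we have

\begin{condition}\label{c6}
For all $\ell\geq2$,
\begin{equation}\label{last}
  \bar Q_\ell=\phi(\bar P_\ell)+\phi^{-1}(\bar R_\ell)-\phi^{-2}(\bar S_\ell).
\end{equation}
\end{condition}

For $\ell\geq p^2+p+2$ this just says that $H_\ell=0$. By Proposition~\ref{crit} we have proved

\begin{theo}\label{cube}
An Eisenstein polynomial $X^{p^3}+f_1X^{p^3-1}+\dots+f_{p^3}$ generates a cyclic extension of $K$ if
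and only if, in the notation of this section,
\begin{enumerate}
\item $v_p(f_i)\geq3$ for $i\in\I{1,p^2+p+1}$, and $v_p(f_i)\geq4$ for $i\in\I{p^2+p+2,p^3-1}$;
\item $g$ satisfies the conditions of Theorem~\ref{main};
\item equation \eqref{last} holds for each $\ell\in\I{2,p^2+p+1}$;
\item for one, or equivalently every, pair $\theta,\xi\in\cT$ satisfying \eqref{thetaxi}, the
polynomial $F_{p^3}X^p+F_{p^2}X-\overline{\Delta/p^3}$ has a root in $\kk$.
\end{enumerate}
\end{theo}

We end by comparing this with the eighteen conditions of \cite[Theorem 5]{Monge}; the comparison
concerns only the text of September 2011. Our (1) and (2) are conditions (1)--(8) there, once the
last range in condition (2) is made to start at $p+2$. The equality $v_p(f_{p^2+p+1})=3$ required
there follows from \eqref{last}. Our (3) for $\ell\geq p+2$ gives conditions (9)--(13), reading
$G_{p^2j}$ for $F_{p^2j}$ when $2\leq j\leq p-1$. Our (3) for $\ell\leq p+1$ and our (4) correspond to
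conditions (14)--(17) and (18), which need the following corrections. The term $-G_p\bar\rho_\ell$ of
$\bar P_\ell$ is missing from (14)--(16). Condition (15) has an extra term and a wrong sign, (17) has
wrong exponents on $\tau$, and (18) has a wrong exponent and lacks the factors $p$ in the terms
involving $\xi$. Finally, the extra terms of $\bar\gamma$ for $p=3$ do not appear.

For an example, let $\zeta$ be a primitive $81$st root of unity. The element $2-\zeta-\zeta^{-1}$
generates a cyclic extension of $\Q_3$ of degree $27$. Its minimal polynomial has $f_{27}=-3$ and
$f_i=(-1)^i\frac{54}{54-i}\binom{54-i}{i}$ for $i<27$, so that
\[
  (f_3,f_4,f_9,f_{12})\equiv(-18,54,21,72)\pmod{81}.
\]
Here $\phi(y)=-y$, $\bar\gamma=1$, $\rho_4=-1$ and
$(\bar P_4,\bar Q_4,\bar R_4,\bar S_4)=(0,1,2,0)$, in agreement with \eqref{last}. The printed
condition (14) has $H_4=2$ in place of $\bar P_4$, and fails.

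\end{document}
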